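\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,linkcolor=black,citecolor=black]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{conjecture}{Conjecture}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\covol}{covol}

\begin{document}

\title{Gap distribution of $n^{\theta} \pmod 1$ and quantitative non-divergence}
\author{Claude}
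\date{Autonomous unpublished manuscript}

\begin{abstract}
The $m$-point correlations of $n^\theta \bmod 1$ were known to be Poissonian when $1/\theta$ exceeds a quadratic function of $m$, and for almost every $\theta$ exceeding such a function. We pass below both quadratic thresholds. The correlations are Poissonian for almost every $\theta\geq 150m$ and for every $\theta\leq c\,m^{-3/2}(\log m)^{-1/2}$. Restricted to minor arcs of measure $1-o(1)$, they are Poissonian for every $\theta\leq 1/(150m)$. It follows that every limiting gap distribution of $n^\theta \bmod 1$ with $0<\theta<1$ is within $O(e^{-c/\theta})$ of the exponential law. The main tool is a non-divergence estimate for polynomial curves whose exponent does not depend on the dimension.
\end{abstract}

\maketitle

\section{Introduction}

Fix $\alpha>0$ and a non-integer $\theta>0$. The points $\alpha n^\theta \bmod 1$ with $n\leq N$ equidistribute on the circle and cut it into $N$ gaps. Let $P(s,N)$ be the proportion of these gaps that are longer than $s/N$. The central problem about this statistic is the following; see \cite{EM} and \cite[Conjecture 1]{RT}.

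\begin{conjecture}\label{conj}
If $\alpha=1$ and $\theta\neq\frac12$, then $P(s,N)\to e^{-s}$ for every $s>0$.
\end{conjecture}

At $\theta=\frac12$ Elkies and McMullen \cite{EM} found a different limit. Radziwi\l{}\l{} and Technau \cite{RT} reproved its existence by computing correlations restricted to minor arcs. Conjecture \ref{conj} is not known for any exponent, and the evidence for it comes from correlations. For bounded intervals $\bI=(I_1,\dots,I_m)$ put $|\bI|=|I_1|\cdots|I_m|$ and
$$
\cN(x;\bI,N):=\#\Big\{n_1,\dots,n_m\leq N \text{ distinct}:\ \alpha n_i^\theta\in x+\frac{I_i}{N} \pmod 1 \text{ for all } i\Big\}.
$$
The \emph{$m$-point correlations are Poissonian} if $\int_0^1\cN(x;\bI,N)\,dx\to|\bI|$ for all $\bI$. This agrees with the usual definition: the integral is the mass of the box $I_1\times\dots\times I_m$ under the product of the usual correlation measure with Lebesgue measure along the diagonal.

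The pair correlation is Poissonian for $\theta<\frac{14}{41}$ by Lutsko, Sourmelidis and Technau \cite{LST}, and for $\theta<\frac{43}{117}$ by Radziwi\l{}\l{} and Shubin \cite{RS}; see \cite{Sh,PC} for more recent work on $m=2$. For $m\geq3$, Lutsko and Technau \cite{LT} proved Poissonian correlations when $\theta<1/(m^2+m-1)$. Technau and Yesha \cite{TY} did so for $\alpha=1$ and almost every $\theta>4m^2-4m-1$. (For integer exponents and almost every $\alpha$, see \cite{LRT}.) In terms of
$$
T:=\max(\theta,1/\theta),
$$
these results reach correlations of order about $\sqrt T$. We reach order $\gg T$.

\begin{theorem}\label{thm:minor}
Let $\alpha>0$, $m\geq2$ and $0<\theta\leq 1/(150m)$. There are sets $\fm_N\subset[0,1]$ of measure $1-o(1)$ such that, for all $j\leq m$ and all $\bI=(I_1,\dots,I_j)$,
$$
\lim_{N\to\infty}\int_{\fm_N}\cN(x;\bI,N)\,dx=|\bI| .
$$
\end{theorem}

For large exponents the restriction to minor arcs is not needed.

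\begin{theorem}\label{thm:large}
Let $\alpha>0$ and $m\geq2$. For almost every $\theta\geq150m$ the $m$-point correlations of $\alpha n^\theta\bmod 1$ are Poissonian.
\end{theorem}

For small exponents we can remove it in a shorter range, still beyond the quadratic one.

\begin{theorem}\label{thm:full}
There is an absolute constant $c>0$ such that, for all $\alpha>0$, $m\geq2$ and $0<\theta\leq c\,m^{-3/2}(\log m)^{-1/2}$, the $m$-point correlations of $\alpha n^\theta\bmod 1$ are Poissonian.
\end{theorem}

A set of $x$ of measure $o(1)$ has no effect on the gaps, so the linear ranges apply to Conjecture \ref{conj}.

\begin{corollary}\label{cor:gaps}
Let $\alpha>0$. For every $\theta\in(0,1)$, and for almost every $\theta>1$,
\begin{equation}\label{eq:gap1}
\limsup_{N\to\infty}|P(s,N)-e^{-s}|\leq\frac{s^{m-1}}{(m-1)!}\qquad (s>0,\ 2\leq m\leq T/150),
\end{equation}
and consequently
\begin{equation}\label{eq:gap2}
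\limsup_{N\to\infty}\ \sup_{s>0}|P(s,N)-e^{-s}|\leq 4e^{-T/600}.
\end{equation}
\end{corollary}

The same deduction from \cite{LT,TY} gives $O(e^{-c\sqrt T})$ in \eqref{eq:gap2}.

A linear range is the natural limit, for two reasons. If $\alpha=1$ and $\theta=1/b$ with $b$ an integer, the perfect $b$th powers put $\lfloor N^{1/b}\rfloor$ points at the origin, and the unrestricted correlations of order $m>T$ diverge. Also, by the box principle, any $T+2$ or more of the phases introduced below are resonant everywhere. Beyond that order they cannot be shown to be independent one tuple at a time by our method, even on minor arcs. In particular we do not prove Conjecture \ref{conj} for any fixed $\theta$. We have not optimized the constant $150$, and our ranges improve on the earlier ones only for large $m$ (for $m\geq150$ in Theorem \ref{thm:minor}, and $m\geq39$ in Theorem \ref{thm:large}).

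\subsection{Notations and conventions}
We write $e(x)=e^{2\pi ix}$. The symbol $|\cdot|$ denotes the Lebesgue measure of a set and the maximum norm of a vector, and $\|f\|_I=\sup_I|f|$. Given functions or vectors $f_k$ and coefficients $h=(h_k)$, we abbreviate $f_h=\sum_k h_kf_k$. Implied constants may depend on all fixed parameters, such as $\alpha$, $m$, $\eta$, $\varepsilon$, dimensions and degrees, unless we say otherwise. They never depend on $N$, $M$ or $H$.

\subsection{Outline of proof}
Fix $m\geq2$ and $\eta\in(0,1)$, let $M$ be large, and let $\cK\subset\Z\cap[\eta M,M]$. Both ranges of $\theta$ lead to a family of phases $\varphi_k$, $k\in\cK$, on a fixed interval $J$ of length one:
\begin{itemize}
\item[(A)] $\varphi_k(t)=\beta(k+t)^a$ on $J=[0,1]$, where $\beta>0$ and $a\geq150m$;
\item[(B)] $\varphi_k(t)=\alpha k^t$ on $J=[b,b+1]$, where $b\geq150m$.
\end{itemize}
In (A) we will take $a=1/\theta$, and $t$ is the position $x$. In (B), $t$ is the exponent. A \emph{target} is a family $\bA=(A_k)_{k\in\cK}$ of arcs in $\R/\Z$ of length $O(1/M)$, and we put $|\bA|=\sum_k|A_k|$. The index $k$ \emph{hits} $\bA$ at $t$ if $\varphi_k(t)\in A_k$. We want to show that distinct indices hit independently.

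Fourier expansion of $m$ hits produces about $M^m$ integrals $\int e(\varphi_h)$. One of the first $m$ derivatives of $\varphi_h$ is large, so van der Corput's lemma saves about $M^{T/m}$ in each. This suffices only if $T\gg m^2$. We use the first derivative alone and discard the set where it is small. Put
$$
d=3m,\qquad H=\lfloor M^{101/100}\rfloor,\qquad Y=H^{2d+5}.
$$
A set or tuple $\bk$ of distinct indices is \emph{resonant at $t$} if $|\varphi_h'(t)|\leq Y$ for some integer vector $h=(h_k)_{k\in\bk}$ with $0<|h|\leq H$. Let $\cR(\bk)$ be the set of such $t\in J$. It grows with $\bk$, and $\cR(\emptyset)=\emptyset$.

In a minimal resonant set of hits, all indices but one still hit independently. The remaining index costs a factor $M$. So we need $|\cR(\bk)|$ to be smaller than a \emph{fixed} power of $1/M$, with only $T\asymp m$ available. The following estimate provides this.

\begin{prop}\label{prop:nondiv}
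Let $d,D,B\geq1$ be fixed integers and let $\varepsilon>0$. Let $H\geq2$ be an integer and $H^{-B}\leq\delta\leq1$. Let $f_1,\dots,f_d$ be real polynomials of degree at most $D$ such that $1\leq\|f_h\|_{[0,1]}\leq H^B$ for all $h\in\Z^d$ with $0<|h|\leq H$. Then
$$
\big|\{t\in[0,1]:\ |f_h(t)|\leq\delta\text{ for some }h\in\Z^d,\ 0<|h|\leq H\}\big|\ll_{d,D,B,\varepsilon}H^\varepsilon\big(\delta H^{3d}\big)^{1/(2D)}.
$$
\end{prop}

We apply this with $D\asymp d$. A union bound gives $H^d\delta^{1/D}$, and a direct application of the theorem of Kleinbock and Margulis \cite{KM} gives an exponent of order $1/(dD)$. Either would bring back the condition $T\gg m^2$. Our proof follows the admissible vectors $h$ down a chain of nested intervals. Wronskians show that whenever the $f_h$ decay quickly, either the number of these vectors or the dimension of their span drops by a proportional amount.

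\begin{prop}\label{prop:res}
In both cases \textup{(A)} and \textup{(B)}, every set $\bk$ of at most $d$ indices satisfies $|\cR(\bk)|\ll H^{-4}$.
\end{prop}

Given targets $\bA_1,\dots,\bA_j$, let $X(t)$ be the number of tuples $(k_1,\dots,k_j)$ of distinct indices such that each $k_i$ hits $\bA_i$ at $t$. Let $X^\flat(t)$ count those which are not resonant at $t$. For $j=0$ both are equal to $1$. Given two more targets $\bB,\bB'$, define the \emph{major arcs} $\fM(\bB,\bB')$ to be the set of $t\in J$ at which some set of at most $2m$ indices, each hitting $\bB$ or $\bB'$, is resonant.

\begin{prop}\label{prop:moments}
In both cases, and uniformly in the targets,
\begin{align}
\int_J X^\flat(t)\,dt&=|\bA_1|\cdots|\bA_j|+O(M^{-1/100}) &&(1\leq j\leq 2m),\label{eq:flat}\\
\int_{\fM(\bB,\bB')}X^\flat(t)\,dt&\ll M^{-3} &&(0\leq j\leq m).\label{eq:major}
\end{align}
\end{prop}

Theorems \ref{thm:minor} and \ref{thm:large} follow from Proposition \ref{prop:moments}. The idea of restricting correlations to minor arcs is taken from \cite{RT}, although our arcs are defined differently. Removing a special set by non-divergence and counting on its complement is also the strategy of \cite{BY,SST} for rational points near manifolds.

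The case $j=0$ of \eqref{eq:major} shows that the major arcs have measure $O(M^{-3})$. For Theorem \ref{thm:full} it is therefore enough to bound a higher moment up to a factor $M^\varepsilon$. We do this with decoupling and the geometry of numbers.

\begin{prop}\label{prop:upper}
Let $p\geq2$ and $r$ be positive integers with $r(r+1)/2\geq p(1+\log p)$. In case \textup{(A)}, suppose that $a\geq(p+2)(r+3)$. Then the number $X(t)$ of indices hitting a given target satisfies $\int_0^1X(t)^p\,dt\ll M^\varepsilon$ for every $\varepsilon>0$.
\end{prop}

\section{Preliminary Lemmas}

All norms on the polynomials of degree at most $D$ are equivalent. Thus $\|f\|_I$ is comparable to the normalized $L^2$ norm on $I$, and for intervals $I'\subset I$ we have
\begin{equation}\label{eq:markov}
\|f^{(j)}\|_I\ll|I|^{-j}\|f\|_I,\qquad \|f\|_{I'}\gg(|I'|/|I|)^D\|f\|_I .
\end{equation}
The second bound improves on a subspace $W$ of small dimension, away from a few points. The Wronskian of a basis of $W$ is a non-zero polynomial of degree $O(1)$, and its zeros do not depend on the basis.

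\begin{lemma}\label{le:wronskian}
Let $W$ be a space of real polynomials of degree at most $D$, with $1\leq\dim W\leq \ell$. Let $\mathcal Z\subset\mathbb C$ contain the zeros of its Wronskian. Let $I'\subset I$ be intervals with $|I'|=|I|/H$, where $H\geq2$, and put
\begin{equation}\label{eq:q}
q=\min\Big(1,\max\Big(\frac1H,\frac{\dist(I',\mathcal Z)}{|I|}\Big)\Big).
\end{equation}
Then $\|f\|_{I'}\gg_D H^{-(\ell-1)}q^D\|f\|_I$ for all $f\in W$.
\end{lemma}

\begin{proof}
We may assume that $\dim W=\ell$. If $q\leq2/H$, use \eqref{eq:markov}. Otherwise choose an interval $I''$ of length $q|I|/2$ with $I'\subset I''\subset I$. Its distance from $\mathcal Z$ is at least $|I''|$. Rescale so that $I''=[0,1]$, and take a basis of $W$ which is orthonormal in $L^2[0,1]$. The orthonormal $\ell$-tuples of polynomials of degree at most $D$ form a compact set, so the Wronskian has supremum $\gg_D1$ on $[0,1]$. It has no zero within distance $1$ of $[0,1]$, so its modulus is $\gg_D1$ throughout $[0,1]$. The Wronskian matrix therefore has bounded inverse, that is,
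$$
\max_{j<\ell}|f^{(j)}(t)|\gg\|f\|_{I''}\qquad(f\in W,\ t\in I'').
$$
By \eqref{eq:markov}, $\|f\|_{I'}\gg(|I'|/|I''|)^{\ell-1}\|f\|_{I''}\gg H^{-(\ell-1)}q^D\|f\|_I$.
\end{proof}

The next fact is classical; see \cite[Chapter 3]{TV}.

\begin{lemma}\label{le:lattice}
Let $\Lambda$ be a lattice in a Euclidean space $V$, and let $K\subset V$ be a symmetric convex body such that $K\cap\Lambda$ spans $V$. Then $\#(K\cap\Lambda)\asymp_{\dim V}\vol(K)/\covol(\Lambda)$.
\end{lemma}

We also need to know that our phases do not oscillate.

\begin{lemma}\label{le:zeros}
Let $k_1,\dots,k_j>0$ be distinct and let $c_1,\dots,c_j$ be real and not all zero. Then $\sum_i c_ik_i^t$ has fewer than $j$ real zeros. If $b\geq j$, then $\sum_i c_i(k_i+t)^b$ has fewer than $j$ zeros with $t\geq0$.
\end{lemma}

\begin{proof}
Divide by $k_1^t$, respectively by $(k_1+t)^b$, and differentiate. Up to a non-vanishing factor we obtain a sum of the same type with $j-1$ terms, with $b-1$ in place of $b$. Now apply Rolle's theorem and induction.
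\end{proof}

The following lemma is used only for Proposition \ref{prop:upper}. It rests on the decoupling theorem of Bourgain, Demeter and Guth \cite{BDG}, in this form (see also \cite{De}). Let $r\geq2$, $\rho=r(r+1)/2$ and $\gamma(v)=(v,\dots,v^r)$. Cut $[0,1]$ into $L$ equal intervals $I$, and let $F_I$ be Schwartz functions on $\R^r$ with Fourier support in the $L^{-r}$-neighborhood of $\gamma(I)$. Then
\begin{equation}\label{eq:bdg}
\Big\|\sum_IF_I\Big\|_{2\rho}\ll_{r,\varepsilon}L^\varepsilon\Big(\sum_I\|F_I\|_{2\rho}^2\Big)^{1/2}.
\end{equation}
We pass from the curve to the cone over it by the iteration of Pramanik and Seeger \cite{PS}.

\begin{lemma}\label{le:sumset}
Let $v_1,\dots,v_n$ lie in a fixed bounded interval, at mutual distances $\gg1/M$. Let $\xi_i=\lambda_i(1,v_i,\dots,v_i^r)$, where $1\ll|\lambda_i|\leq M^{O(1)}$. If the sums $\xi_{i_1}+\dots+\xi_{i_\rho}$ can be covered by $Q$ balls of radius $O(M^{-r-1})$, then $n\ll M^\varepsilon Q^{1/\rho}$.
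\end{lemma}

\begin{proof}
An affine change of $v$ induces a linear map of $\R^{r+1}$, so we may assume that $v_i\in[0,1)$. Fix a large integer $\nu$ and a small $\kappa=\kappa(r)>0$. Put $L=\lceil M^{1/\nu}\rceil$ and $R=L^{r\nu}/\kappa\asymp M^r$. By pigeonholing, we may keep $n'\gg n/(L^r\log M)$ of the points and divide by a common scalar of modulus $\gg1$, so that all $\lambda_i$ lie in $[1,1+\kappa L^{-r}]$.

Let $\psi\neq0$ be a real Schwartz function on $\R^{r+1}$ whose Fourier transform is non-negative and supported in the unit ball. For a half-open $L$-adic interval $I\subset[0,1)$ put
$$
F_I(y)=\psi(y/R)\sum_{v_i\in I}e(\xi_i\cdot y).
$$
Suppose that $|I|=L^{-l}$ with $l<\nu$. The linear map induced by rescaling $I$ to $[0,1)$ has norm $O(L^{rl})$. For each of the $L$ children $I'$ of $I$, it carries the Fourier support of $F_{I'}$ into the product of $\R$ with the $O(\kappa L^{-r})$-neighborhood of the corresponding arc of $\gamma$. Hence \eqref{eq:bdg} in the last $r$ variables, followed by Minkowski's inequality in the first, gives $\|F_I\|_{2\rho}^2\ll L^{2\varepsilon}\sum_{I'}\|F_{I'}\|_{2\rho}^2$. After $\nu$ steps each interval contains $O(1)$ points, and so
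$$
\|F_{[0,1)}\|_{2\rho}^{2\rho}\ll M^{2\rho\varepsilon}(n')^\rho R^{r+1}.
$$
Expand the left side as a sum over pairs of $\rho$-tuples. Every term is non-negative, and a pair whose two sums lie in the same ball contributes $\gg R^{r+1}$. By Cauchy--Schwarz there are at least $(n')^{2\rho}/Q$ such pairs. Thus $n'\ll M^{2\varepsilon}Q^{1/\rho}$, and it remains to take $\nu$ large.
\end{proof}

Finally we record how to dispose of small $n$. For $\mathcal A\subset\mathbb N$ let $C(x;\mathcal A,\ell)$ be the number of $n\in\mathcal A$ for which $\alpha n^\theta$ is within $\ell$ of $x$ modulo one.

\begin{lemma}\label{le:small}
Suppose that for every $S$ the integral $\int_0^1C(x;(K/2,K],S/K)^m\,dx$ is bounded as $K\geq1$ varies over the integers. Then $C(x;[1,N],S/N)$ is bounded in $L^m[0,1]$. Moreover, the tuples with some $n_i\leq\eta N$ contribute $O(\eta^{1/m})$ to $\int_0^1\cN(x;(I_1,\dots,I_m),N)\,dx$, uniformly in $\eta\in(0,1)$ and $N$.
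\end{lemma}

\begin{proof}
Let $K\leq 2N$, and consider an $m$-tuple from $(K/2,K]$ whose points lie in a common arc of length $2S/N$. It contributes at most $2S/N$ to $\int C(x;(K/2,K],S/N)^m\,dx$, and at least $1/K$ to $\int C(x;(K/2,K],(2S+1)/K)^m\,dx$. The first integral is therefore $O(K/N)$. Summing $L^m$ norms over powers of two $K$ gives $\|C(\cdot\,;[1,\eta N],S/N)\|_m\ll\eta^{1/m}$ for $0<\eta\leq1$. H\"older's inequality finishes the proof.
\end{proof}

\section{Proof of Proposition \ref{prop:nondiv}}

\subsection{Setting up the tree}
Let $L=d+B$. Call the intervals $[jH^{-i},(j+1)H^{-i}]\subset[0,1]$ the intervals of level $i$. For $0\leq i\leq L$ they form a tree, and we call those of level $L$ leaves.

For each $h$ the set $\{t\in[0,1]:|f_h(t)|\leq\delta\}$ is a union of $O(1)$ intervals. So, apart from a set of measure $O(H^{d-L})=O(\delta)$, the set to be estimated is covered by leaves $I$ for which there is a vector $h(I)\in\Z^d$ with $0<|h(I)|\leq H$ and $\|f_{h(I)}\|_I\leq\delta$.

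By \eqref{eq:markov}, the norms of $f_{h(I)}$ on $I$ and on its ancestors are $\gg H^{-DL}$ and at most $H^B$. We sort them dyadically, at the cost of a factor $O((\log H)^{L+1})$. It then suffices to bound the total length $\mu$ of a non-empty family $\mathcal L$ of such leaves, for which there are numbers $\sigma_0,\dots,\sigma_L$ with
\begin{equation}\label{eq:profile}
\tfrac12\sigma_i<\|f_{h(I)}\|_{I^{(i)}}\leq\sigma_i\qquad(I\in\mathcal L,\ 0\leq i\leq L).
\end{equation}
Here $I^{(i)}$ is the interval of level $i$ containing $I$. Note that $\sigma_0\geq1$ and $\sigma_L\leq2\delta$. For an interval $I$ of the tree, let $\mu(I)$ be the proportion of $I$ covered by $\mathcal L$.

We will choose a chain $[0,1]=I_0\supset I_1\supset\dots\supset I_L$ in the tree with all $\mu(I_i)>0$. Once $I_0,\dots,I_i$ are chosen, define
$$
K_i=\{h\in\R^d:\ |h|\leq H,\ \|f_h\|_{I_j}\leq\sigma_j\text{ for }0\leq j\leq i\}.
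$$
Let $Z_i=\#(K_i\cap\Z^d)$, and let $V_i$ be the real span of $K_i\cap\Z^d$. These all decrease with $i$. By \eqref{eq:profile}, $K_i$ contains $h(I)$ for every $I\in\mathcal L$ inside $I_i$, so $V_i\neq0$.

\subsection{Choosing the next interval}
By John's theorem there is a Euclidean norm on $V_i$ whose unit ball is comparable to $K_i\cap V_i$. Consider the linear map $Sh=f_h/\sigma_i$ from $V_i$ to $L^2(I_i)$, with the measure on $I_i$ normalized. Its singular value decomposition gives an orthonormal basis $e_1,e_2,\dots$ of $V_i$ such that the $Se_j$ are orthogonal, with norms $s_1\geq s_2\geq\dots\geq0$. We have $s_1>0$ by \eqref{eq:profile}. Let $W_j$ be the span of $Se_1,\dots,Se_j$, with $W_0=0$. Let $\mathcal Z$ be the set of zeros of the Wronskians of all $W_j$ with $j\geq1$. It has $O(1)$ elements.

For each child $I'$ of $I_i$ define $q(I')$ by \eqref{eq:q}. Then
$$
\sum_{I'}\frac1{q(I')}\ll H\log H,\qquad\sum_{I'}\mu(I')=H\mu(I_i).
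$$
We can therefore choose a child $I_{i+1}$ such that, with $q_i=q(I_{i+1})$,
\begin{equation}\label{eq:density}
q_i\,\mu(I_{i+1})\gg\mu(I_i)/\log H .
\end{equation}

\subsection{The inequality for one step}
Put
$$
c_i=\dim V_i-\dim V_{i+1},\qquad\tau_i=\sigma_{i+1}/\sigma_i,\qquad\gamma_i=H^{-c_i}q_i^D\leq1 .
$$
We claim that
\begin{equation}\label{eq:step}
\gamma_i^2\ll\tau_i\,Z_i/Z_{i+1}.
\end{equation}
Write $c=c_i$, and note that $c+1\leq\dim V_i$. By Lemma \ref{le:wronskian},
\begin{equation}\label{eq:generic}
\|w\|_{I_{i+1}}\gg\gamma_i\|w\|_{I_i}\qquad(w\in W_{c+1}).
\end{equation}

We first compare the bodies $K=K_i\cap V_{i+1}$ and $K'=K_{i+1}\cap V_{i+1}\subset K$. The integer points of each span $V_{i+1}$, so Lemma \ref{le:lattice} gives $\vol K\ll(Z_i/Z_{i+1})\vol K'$. Suppose that $h\in K$ lies on the boundary of $\lambda K'$. Then $K$ contains the convex hull of $K'$ and $\pm h$, whose volume is $\gg\lambda\vol K'$. Hence $\lambda\ll Z_i/Z_{i+1}$, and therefore
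\begin{equation}\label{eq:allsmall}
\|Sh\|_{I_{i+1}}\ll\tau_i\,Z_i/Z_{i+1}\qquad(h\in K).
\end{equation}
Since $V_{i+1}$ has codimension $c$ in $V_i$, it contains a unit vector $h$ in the span of $e_1,\dots,e_{c+1}$. For this vector $Sh\in W_{c+1}$ and $\|Sh\|_{I_i}\gg s_{c+1}$. Comparing \eqref{eq:generic} with \eqref{eq:allsmall}, we find that
\begin{equation}\label{eq:first}
\gamma_i\,s_{c+1}\ll\tau_i\,Z_i/Z_{i+1}.
\end{equation}

Next take $h=h(I)$ for a leaf $I\in\mathcal L$ inside $I_{i+1}$. By \eqref{eq:profile}, $\|Sh\|_{I_i}\geq\frac12$ and $\|Sh\|_{I_{i+1}}\leq\tau_i$. As $h\in K_i\cap V_i$, there is $w\in W_c$ with $\|Sh-w\|_{I_i}\ll s_{c+1}$. Applying \eqref{eq:generic} to $w$ gives
$$
\gamma_i\ll\gamma_i\|w\|_{I_i}+s_{c+1}\ll\|w\|_{I_{i+1}}+s_{c+1}\ll\tau_i+s_{c+1}.
$$
Multiplying by $\gamma_i$ and using \eqref{eq:first} and $Z_i\geq Z_{i+1}$ proves \eqref{eq:step}.

\subsection{Conclusion}
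Multiply \eqref{eq:step} over $0\leq i<L$. We have $\sum c_i\leq d$, $\prod\tau_i\leq2\delta$ and $Z_0/Z_L\ll H^d$. Hence $(\prod q_i)^{2D}\ll\delta H^{3d}$. On the other hand, \eqref{eq:density} and $\mu(I_L)\leq1$ give $\mu=\mu(I_0)\ll(\log H)^L\prod q_i$. The proposition follows.

\section{Proof of Proposition \ref{prop:res}}

Enlarging $\bk$, we may assume that it consists of exactly $d$ integers in $[\eta M,M]$. Put $g_k=M^{1-a}\varphi_k'$ in case (A), and $g_k(t)=M^{-t}\varphi_k'(t)$ in case (B). For $j<d$ we have, in the two cases,
$$
g_k^{(j)}(t)=b_jM^{-j}\Big(\frac{k+t}M\Big)^{a-1}\Big(\frac M{k+t}\Big)^j,\qquad
g_k^{(j)}(t)=\alpha(\log k)\Big(\frac kM\Big)^t\Big(\log\frac kM\Big)^j,
$$
with constants $b_j\neq0$. The nodes $M/(k+t)$, and likewise the nodes $\log(k/M)$, are bounded and at mutual distances $\gg1/M$. The inverse of their Vandermonde matrix has entries $O(M^{d-1})$. Consequently
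\begin{equation}\label{eq:vander}
\max_{j<d}|g_h^{(j)}(t)|\gg H^{-2(d-1)}\qquad(t\in J,\ h\in\Z^d\setminus\{0\}).
\end{equation}
Moreover, every derivative of $g_k$ of fixed order is $O(\log M)$.

Since $\frac{101}{100}(141m+5)\leq150m-1$, we have $M^{150m-1}\geq H^{47d+5}=YH^{45d}$. So each $t\in\cR(\bk)$ satisfies $|g_h(t)|\leq H^{-45d}$ for some $0<|h|\leq H$.

Cut $J$ into intervals $[t_0,t_0+H^{-15}]$, and fix one of them. Let $f_k(u)$ be the Taylor polynomial of degree $D=3d$ at $u=0$ of $H^{17d}g_k(t_0+H^{-15}u)$. Let $0<|h|\leq H$. By \eqref{eq:vander} some coefficient of $f_h$ has modulus $\gg H^{17}$, so that $1\leq\|f_h\|_{[0,1]}\leq H^{17d+2}$ for large $M$. The Taylor remainder for $f_h$ on $[0,1]$ is
$$
\ll H^{17d}\cdot H\log M\cdot H^{-15(3d+1)}=o(H^{-28d}).
$$
Thus resonance at $t_0+H^{-15}u$ forces $|f_h(u)|\leq\delta:=2H^{-28d}$ for some such $h$. By Proposition \ref{prop:nondiv}, the proportion of the interval covered by $\cR(\bk)$ is
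$$
\ll H^\varepsilon(H^{-25d})^{1/(6d)}=H^{\varepsilon-25/6}\ll H^{-4}.
$$

\section{Proof of Proposition \ref{prop:moments}}

By Lemma \ref{le:zeros}, applied to $\varphi_h''$, each $\varphi_h'$ with $h\neq0$ supported on at most $d$ indices is monotonic on each of at most $d$ intervals covering $J$. In particular $\cR(\bk)$ is a union of $O(H^d)$ intervals.

Let $\bk=(k_1,\dots,k_j)$ have distinct entries, with $j\leq d$. Let $U\subset J\setminus\cR(\bk)$ be a union of $O(H^d)$ intervals, and let $A_1,\dots,A_j$ be arcs of length $O(1/M)$. We claim that
\begin{equation}\label{eq:indep}
\big|\{t\in U:\varphi_{k_i}(t)\in A_i\text{ for all }i\}\big|=|U|\prod_{i\leq j}|A_i|+O\Big(M^{-j}\Big(\frac MH|U|+H^{-5}\Big)\Big).
\end{equation}
Let $S_i^-\leq\mathbf 1_{A_i}\leq S_i^+$ be Selberg's trigonometric polynomials of degree $H$ \cite[Chapter 1]{Mo}. Their constant terms are $|A_i|\pm1/(H+1)$, and all their coefficients are $O(1/M)$. We have
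$$
0\leq\prod_iS_i^+(y_i)-\prod_i\mathbf 1_{A_i}(y_i)\leq\sum_i(S_i^+-S_i^-)(y_i)\prod_{l\neq i}S_l^+(y_l).
$$
Substitute $y_i=\varphi_{k_i}(t)$, expand, and integrate over $U$. The constant terms give the main term and the first error term in \eqref{eq:indep}. For each of the $O(H^j)$ frequencies $h\neq0$ we have $|\varphi_h'|>Y$ on $U$, so the first derivative test gives $\int_Ue(\varphi_h)\ll H^d/Y$. These frequencies contribute $O(M^{-j}H^{2d}/Y)=O(M^{-j}H^{-5})$ in total, which proves the claim.

For \eqref{eq:flat}, take $U=J\setminus\cR(\bk)$, of measure $1-O(H^{-4})$ by Proposition \ref{prop:res}, and sum over $\bk$. Restoring the tuples with a repeated entry changes the main term by $O(1/M)$.

For \eqref{eq:major}, let $t\in\fM(\bB,\bB')$ and let $\bk$ be counted by $X^\flat(t)$. There is a resonant set of at most $2m$ indices hitting $\bB$ or $\bB'$. Append those of its elements which are not in $\bk$ one at a time, and stop just before the tuple becomes resonant. We obtain a tuple $\bk'$ extending $\bk$, of length $j'<d$, and a further index $k$, such that
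$$
t\in U:=\cR(\bk',k)\setminus\cR(\bk').
$$
Each entry of $\bk'$ hits a prescribed target, and there are $O(1)$ choices for the list of targets. By \eqref{eq:indep} and Proposition \ref{prop:res}, the set of such $t$ has measure $O(M^{-j'}H^{-4})$. This also holds when $j'=0$. There are $O(M^{j'+1})$ pairs $(\bk',k)$, and each determines $\bk$. The total is $O(MH^{-4})=O(M^{-3})$.

\section{Proof of Proposition \ref{prop:upper}}

Majorize the indicator function of each arc by a trigonometric polynomial of degree at most $M$ with coefficients $O(1/M)$. Since $X^p$ is bounded by a constant times the number of tuples of at most $p$ distinct hits, it suffices to prove for $1\leq j\leq p$ that
\begin{equation}\label{eq:goal}
\sum_{\bk}\ \sum_{h\in\Z^j,\ |h|\leq M}\Big|\int_0^1e(\varphi_h(t))\,dt\Big|\ll M^{j+\varepsilon}.
\end{equation}
Here $\bk$ runs over $j$-tuples of distinct indices.

\subsection{Reduction to degenerate points}
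Put $E=2p+r+2$ and
$$
\Gamma_k(t)=u^{a-1}(1,u^{-1},\dots,u^{-r}),\qquad u=(k+t)/M .
$$
For $0\leq l\leq r$, the derivative $\varphi_h^{(l+1)}$ is a non-zero constant times $M^{a-1-l}$ times the coordinate of $\Gamma_h$ with index $l$.

Let $h\neq0$. By Lemma \ref{le:zeros} and the first derivative test, the set where $|\varphi_h'|>M^p$ contributes $O(M^{-p})$ to the integral. Suppose that $|\varphi_h'(t)|\leq M^p$ but $|\Gamma_h(t)|>M^{-E}$. Since $a-1-r-E>p+pr$, we then have $|\varphi_h^{(l+1)}(t)|\geq M^{p+pr}$ for some $1\leq l\leq r$. By Lemma \ref{le:zeros} the last inequality defines $O(1)$ intervals. A function whose $l$th derivative has modulus at least $A$ on an interval is bounded by $A'$ on a subset of measure $O((A'/A)^{1/l})$. So these $t$ also form a set of measure $O(M^{-p})$.

There are $O(M^{2j})$ pairs $(\bk,h)$, so these contributions total $O(M^j)$. It remains to show, for each fixed $t\in[0,1]$, that
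\begin{equation}\label{eq:Z}
\sum_\bk Z(\bk)\ll M^{j+\varepsilon},\qquad Z(\bk):=\#\{h\in\Z^j:\ |h|\leq M,\ |\Gamma_h(t)|\leq M^{-E}\}.
\end{equation}
From now on we omit $t$ from the notation.

\subsection{Adding one dependent index}
Fix at most $p$ indices $k_i$ and a number $1\leq Q\leq M^{O(1)}$. We claim that there are
\begin{equation}\label{eq:onek}
\ll M^\varepsilon Q^{p/\rho},\qquad\rho=r(r+1)/2,
\end{equation}
indices $k$ admitting integers $h_0\neq0$ and $h_i$, all of modulus at most $Q$, with
$$
\Big|h_0\Gamma_k+\sum_ih_i\Gamma_{k_i}\Big|\leq M^{-r-1}.
$$
Choose one such $h_0$ for each $k$ and put $\xi_k=h_0\Gamma_k$. Every sum of $\rho$ vectors $\xi_k$ is within $O(M^{-r-1})$ of one of the $O(Q^p)$ integer combinations of the $\Gamma_{k_i}$ with coefficients of modulus at most $\rho Q$. The claim now follows from Lemma \ref{le:sumset}, with nodes $M/(k+t)$.

\subsection{The lattice of relations}
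Given $\bk$, let $\Lambda$ be the set of integer points in the real span of the vectors counted by $Z(\bk)$. Let $s$ be its rank and $\Delta$ its covolume. Tuples with $s=0$ contribute $O(M^j)$ to \eqref{eq:Z}, so assume that $s\geq1$. Then $1\leq\Delta\ll M^s$, and Lemma \ref{le:lattice} gives
\begin{equation}\label{eq:Zbound}
Z(\bk)\ll M^s/\Delta .
\end{equation}
By Cramer's rule, any $h\in\Lambda$ with $|h|\ll\Delta$ is a combination of $s$ independent vectors counted by $Z(\bk)$, with coefficients $O(M^{2p-1})$. Such an $h$ therefore satisfies $|\Gamma_h|\leq M^{-r-1}$.

We now define lattices $\Lambda=\Lambda_s\supset\Lambda_{s-1}\supset\dots\supset\Lambda_0=0$, where $\Lambda_\sigma$ has rank $\sigma$ and covolume at most $\Delta$. By Minkowski's theorem $\Lambda_\sigma$ contains a vector $h^{(\sigma)}\neq0$ with $|h^{(\sigma)}|\ll\Delta^{1/\sigma}$. Choose a position $i_\sigma$ at which it is non-zero, and let $\Lambda_{\sigma-1}$ consist of the vectors of $\Lambda_\sigma$ vanishing at $i_\sigma$. Every vector of $\Lambda_\sigma\setminus\Lambda_{\sigma-1}$ has distance at least $1$ from the span of $\Lambda_{\sigma-1}$, so the covolume does not increase.

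The positions $i_1,\dots,i_s$ are distinct. The relation $h^{(\sigma)}$ involves the index in position $i_\sigma$, and none of those in positions $i_{\sigma+1},\dots,i_s$. Fix $s$, these positions and a dyadic range for $\Delta$; there are $O(\log M)$ choices. Choose the other $j-s$ entries of $\bk$ freely. Then choose the entries in positions $i_1,i_2,\dots,i_s$ in this order, using \eqref{eq:onek} with $Q\asymp\Delta^{1/\sigma}$ at step $\sigma$. The number of tuples is
$$
\ll M^{j-s+p\varepsilon}\,\Delta^{\frac p\rho(1+\frac12+\dots+\frac1s)}\leq M^{j-s+p\varepsilon}\Delta,
$$
because $\rho\geq p(1+\log p)$. Multiplying by \eqref{eq:Zbound} proves \eqref{eq:Z}, and hence \eqref{eq:goal}.

\section{Proof of Theorems \ref{thm:minor} and \ref{thm:full}}

Put $a=1/\theta$, $\beta=\alpha^{-a}$ and $M=\alpha N^\theta$, so that $N=\beta M^a$. We use case (A) with $\cK=\Z\cap[\eta M,M-2]$. Fix $S\geq1$, and consider only intervals $I\subset[-S,S]$.

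Let $x\in[0,1]$. If $\alpha n^\theta$ is within $S/N$ of $x$ modulo one, it is within $S/N$ of $k+x$ for a unique integer $k$. Call such an $n\leq N$ \emph{regular} if $k\in\cK$, and \emph{irregular} otherwise. For large $N$ an irregular $n$ satisfies $n\leq2\eta^aN$ or $n\geq N-O(N/M)$. Let $\cN_\eta(x;\bI,N)$ be the part of $\cN(x;\bI,N)$ coming from tuples of regular $n$.

For $k\in\cK$, the condition $\alpha n^\theta=k+x+y/N$ with $|y|\leq S$ reads
$$
n=\beta(k+x+y/N)^a=\varphi_k(x)+w_k\big(y+O(1/M)\big),\qquad w_k=\frac aM\Big(\frac kM\Big)^{a-1}.
$$
In particular each $k$ corresponds to at most one $n$. Let $I^-\subset I\subset I^+$ be obtained by moving the endpoints of $I$ by $M^{-1/2}$, and consider the targets $\bA^\pm(I)=(-w_kI^\pm)_{k\in\cK}$. They satisfy $|\bA^\pm(I)|=(1-\eta^a)|I|+o(1)$. The function $\cN_\eta(x;\bI,N)$ lies between the two counts $X(x)$ attached to $(\bA^-(I_i))_i$ and to $(\bA^+(I_i))_i$.

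Let $\bB=\bA^+([-S,S])$ and $\fM=\fM(\bB,\bB)$. Outside $\fM$ we have $X=X^\flat$ for all these counts with $j\leq2m$. Proposition \ref{prop:moments} gives $|\fM|\ll M^{-3}$ and
\begin{equation}\label{eq:regular}
\int_{[0,1]\setminus\fM}\cN_\eta(x;\bI,N)\,dx=(1-\eta^a)^j|\bI|+o(1)\qquad(j\leq m),
\end{equation}
uniformly in the intervals. For $j\leq2m$ it gives the upper bound $(2S)^j+o(1)$.

\begin{proof}[Proof of Theorem \ref{thm:minor}]
Let $\mathfrak D$ be the set of $x$ for which an irregular $n$ exists. Then $|\mathfrak D|\leq4S\eta^a+o(1)$. By the upper bound just noted, the functions $\cN_\eta$ with $j\leq m$ have norm $O_{S,m}(1)$ in $L^2([0,1]\setminus\fM)$ for large $N$. Here the constant is independent of $\eta$. Put $\fm=[0,1]\setminus(\fM\cup\mathfrak D)$. On $\fm$ we have $\cN=\cN_\eta$, so \eqref{eq:regular} and Cauchy--Schwarz give
$$
\int_\fm\cN(x;\bI,N)\,dx=|\bI|+O_{S,m}(\eta^{a/2})+o(1).
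$$
For each integer $S$ choose $\eta$ so that, for large $N$, both the error here and $1-|\fm|$ are below $1/S$. Letting $S$ tend to infinity slowly enough with $N$ gives the sets $\fm_N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:full}]
Take $p=m+1$ and the least $r$ allowed in Proposition \ref{prop:upper}. Then $r\ll\sqrt{m\log m}$ with an absolute constant. So $a\geq\max(150m,(p+2)(r+3))$ if $c$ is small enough. By H\"older's inequality and Proposition \ref{prop:upper} for the target $\bB$,
$$
\int_\fM\cN_\eta(x;\bI,N)\,dx\ll|\fM|^{1/p}M^\varepsilon=o(1)\qquad(j\leq m).
$$
Hence \eqref{eq:regular} holds with the integral taken over all of $[0,1]$.

The irregular $n$ with $k>M-2$ number $O(1)$ for each $x$, and occur only for $x$ in a set of measure $O(1/M)$. With $\eta=\frac13$ there are no other irregular $n>N/2$, so the hypothesis of Lemma \ref{le:small} holds. For small $\eta$, that lemma and H\"older's inequality show that the tuples containing an irregular $n$ contribute $O(\eta^{a/m})+o(1)$, with a constant independent of $\eta$. Let $N\to\infty$ and then $\eta\to0$.
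\end{proof}

\section{Proof of Theorem \ref{thm:large}}

It suffices to treat $\theta\in J=[b,b+1]$ with $b\geq150m$. We use case (B) with $M=N$ and $\cK=\Z\cap(\eta N,N]$. Fix $j\leq m$ and intervals $I_1,\dots,I_j\subset[-S,S]$. Let $X_x(\theta)$ be the count attached to the targets $\bA_i$ all of whose arcs equal $x+I_i/N$, and put
$$
G_N(\theta)=\int_0^1X_x(\theta)\,dx,\qquad\lambda=(1-\eta)^j|\bI| .
$$

For $0\leq l<N$ let $\bB_l$ be the target all of whose arcs equal $(l+[-S-1,S+1])/N$. Let $\mathfrak E$ be the union of the $N^2$ sets $\fM(\bB_l,\bB_{l'})$. By \eqref{eq:major},
$$
|\mathfrak E|\ll N^{-1},\qquad\int_{\mathfrak E}X_x^\flat(\theta)\,d\theta\ll N^{-1}.
$$
If $\theta\notin\mathfrak E$ then, for all $x$ and $x'$, no set of at most $2m$ indices whose points lie within $S/N$ of $x$ or $x'$ is resonant. In particular $X_x=X_x^\flat$ outside $\mathfrak E$, and \eqref{eq:flat} gives
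$$
\int_{J\setminus\mathfrak E}G_N(\theta)\,d\theta=\lambda+O(N^{-1/100}).
$$

We turn to the second moment. If $x$ and $x'$ are more than $2S/N$ apart modulo one, then $X_xX_{x'}$ counts $2j$-tuples of distinct indices, and outside $\mathfrak E$ these are not resonant. By \eqref{eq:flat} its integral over $J\setminus\mathfrak E$ is at most $\lambda^2+O(N^{-1/100})$. The remaining pairs $(x,x')$ have measure $O(1/N)$. For them, $X_xX_{x'}$ is bounded outside $\mathfrak E$ by a sum of $O(1)$ counts $X^\flat$ of order at most $2m$, so its integral is $O(1)$. Altogether,
$$
\int_{J\setminus\mathfrak E}|G_N(\theta)-\lambda|^2\,d\theta\ll N^{-1/100}.
$$

By the Borel--Cantelli lemma, for almost every $\theta\in J$ we have $G_N(\theta)\to\lambda$ along $N_\nu=\nu^{200}$. This holds simultaneously for all $j\leq m$, all rational $\eta$ and all intervals with rational endpoints. The count is monotonic in the range of indices and in the arcs, and $N_{\nu+1}/N_\nu\to1$. By slightly varying $\eta$ and the intervals, we obtain $G_N(\theta)\to\lambda$ along all $N$, for all $\eta$ and all intervals.

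For such $\theta$, the case $\eta=\frac12$ verifies the hypothesis of Lemma \ref{le:small}. Thus, for $j=m$,
$$
\int_0^1\cN(x;\bI,N)\,dx=(1-\eta)^m|\bI|+O(\eta^{1/m})+o(1),
$$
with a constant independent of $\eta$. Letting $\eta\to0$ proves the theorem.

\section{Appendix}

We deduce Corollary \ref{cor:gaps} by the usual inclusion--exclusion (compare \cite{KR,TY}), arranged so that it tolerates the minor arcs. Let $2\leq m\leq T/150$. For $\theta<1$ take $\fm_N$ from Theorem \ref{thm:minor}. For almost every $\theta>1$ the conclusion of that theorem holds with $\fm_N=[0,1]$, by Theorem \ref{thm:large}.

The set of $x$ for which $x+[0,s)/N$ contains no point has measure $\int_s^\infty P(u,N)\,du$. Let $A(x)$ and $B(x)$ be the numbers of points in $x+[-\varepsilon,0)/N$ and in $x+[0,s)/N$. Since $0\leq A-\mathbf 1_{A\geq1}\leq A(A-1)$, we have
$$
\int_s^{s+\varepsilon}P(u,N)\,du=|\{x:A\geq1,\ B=0\}|=\int_{\fm_N}A\,\mathbf 1_{B=0}\,dx+O(\varepsilon^2)+o(1).
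$$
The indicator $\mathbf 1_{B=0}$ lies between the partial sums of $\sum_j(-1)^j\binom Bj$ ending at $j=m-2$ and at $j=m-1$. For $j\leq m-1$,
$$
\int_{\fm_N}A\binom Bj\,dx\to\frac{\varepsilon s^j}{j!}.
$$
The corresponding partial sums of $\sum_j(-s)^j/j!$ enclose $e^{-s}$ and differ by $s^{m-1}/(m-1)!$. Hence
$$
\limsup_{N\to\infty}\Big|\frac1\varepsilon\int_s^{s+\varepsilon}P(u,N)\,du-e^{-s}\Big|\leq\frac{s^{m-1}}{(m-1)!}+O(\varepsilon).
$$
As $P(u,N)$ decreases in $u$, the value $P(s,N)$ lies between its averages over $[s,s+\varepsilon]$ and $[s-\varepsilon,s]$. Letting $\varepsilon\to0$ gives \eqref{eq:gap1}.

The bound \eqref{eq:gap2} is trivial if $T<300$. Otherwise take $m=\lfloor T/150\rfloor$ and $s_0=(m-1)/4$. For $s\leq s_0$ the right side of \eqref{eq:gap1} is at most $(e/4)^{m-1}\leq e^{-s_0}$, and monotonicity makes this bound uniform in $s$. For $s\geq s_0$ both $P(s,N)$ and $e^{-s}$ lie between $0$ and $2e^{-s_0}+o(1)$. Since $s_0\geq T/600-\frac12$, we obtain \eqref{eq:gap2}.

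\end{document}
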